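# Sharp minimax rates for quadratic Fourier functionals with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the weighted inner product ⟨p,q⟩_a of two probability densities lying in a Fourier ellipsoid with semi-axes b. We determine the minimax mean squared error up to constants, for every sample size and every weight a, whenever b is square-summable or 1/b is submultiplicative. No monotonicity, minimal smoothness or boundedness of the densities is assumed. For bounded densities on the torus, an explicit two-term formula holds for all a and all b with b_z ≲ (log|z|)^(−α), α > 1/2, and the exponent 1/2 cannot be lowered. For unbounded densities a further term appears, which can make the risk almost the square root of the two-term rate. The main new tool is a prior built from the sine of a stationary Gaussian field.

## 1. The problem and previous results

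Let $\mathbb G$ be a compact metrizable abelian group with its Haar probability measure. The main case is the torus $\mathbb T^D$, where we write $|z|=\|z\|_\infty$. Let $e_z$ be the characters and $\mathcal Z$ the set of nonzero frequencies. The zero frequency contributes a known constant and is omitted.

Fix $K\ge1$ and even weights $w_z=a_z^{-2}\in[0,\infty)$ and $b_z\in[0,K]$ on $\mathcal Z$. With $0/0=0$, put
$$\langle p,q\rangle_a=\sum_{z\in\mathcal Z}w_z\hat p(z)\overline{\hat q(z)},\qquad \|p\|_b^2=\sum_{z\in\mathcal Z}\frac{|\hat p(z)|^2}{b_z^2},\qquad \mu_z=w_zb_z^2,\qquad c_z=w_zb_z .$$
We assume that $\bar\mu=\sup_z\mu_z$ lies in $(0,\infty)$.

Let $\mathcal P$ be the set of probability densities with $\|p\|_b\le1$. Each satisfies $\|p\|_2^2\le2K^2$. Given independent samples $X_1,\dots,X_n\sim p$ and $Y_1,\dots,Y_n\sim q$, define
$$M_n=\inf_{\hat S}\sup_{p,q\in\mathcal P}\mathbb E\,(\hat S-\langle p,q\rangle_a)^2 .$$
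Let $M_n^{\rm bd}\le M_n$ be the same risk under the extra constraint $p,q\le2$.

**Previous results.** For Sobolev weights $a_z=|z|^{-s}$, $b_z=|z|^{-t}$, the rate $n^{-1}+n^{-8(t-s)/(4t+D)}$ goes back to Bickel and Ritov [2]; see also [4, 11].

Singh, Sriperumbudur and Póczos [12] posed the problem for general $(a,b)$. They proved an upper bound for a truncated bilinear estimator, and a lower bound in terms of $\sum_{|z|\le\zeta}a_z^{-2}\big/\sum_{|z|\le\zeta}b_z^{-2}$. Three gaps remained.

- To keep densities nonnegative, their main lower bound needs $\sum_{|z|\le\zeta}b_z^{-2}\gtrsim\zeta^{2D}$. For decreasing radial $b$ this means $b_z\lesssim|z|^{-D/2}$.
- For exponential and Gaussian weights, the bounds are claimed to match only up to logarithms.
- For logarithmic weights there is no matching lower bound.

Two-term bounds for general monotone weights were later obtained in related models: by Kroll [6] in the Gaussian sequence model, by Schluttenhofer and Johannes [10] in circular deconvolution, and by Neubert, Comte and Johannes [7] (upper bounds) in multiplicative deconvolution. The density results in [7, 10] are one-dimensional and rely on sup-norm bounds for the observed density. Cribeiro-Ramallo, Kalinke and Szabó [3] prove parametric lower bounds for general kernel discrepancies. For the unweighted collision probability of a discrete distribution, a third-moment term is known to enter the sample complexity; see Adar [1]. The extra term in Theorem 3 is a weighted relative of it.

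To my knowledge, $M_n$ had not been determined for general weights.

## 2. Results

We use three alternative conditions, all on $b$ alone.

- **(Sum)** $\sum_z b_z^2\le K^2$.
- **(Beu)** $b>0$, and $b_yb_z\le Kb_{y+z}$ whenever $y,z,y+z\in\mathcal Z$. That is, $K/b$ is a Beurling weight.
- **(Log)** $\mathbb G=\mathbb T^D$ and $b_z\le K\log^{-\alpha}(e+|z|)$ for some $\alpha>1/2$.

Exponential, Gaussian and band-limited weights satisfy (Sum). Constant weights, logarithmic weights, and isotropic or mixed Sobolev weights of every order $t\ge0$ satisfy (Beu).

In Theorems 1–3, implicit constants depend only on $K$, and also on $D$ and $\alpha$ when these appear in the hypothesis. They do not depend on $a$ or $n$.

For $\lambda>0$ let $\Lambda_\lambda=\{z:\mu_z>\lambda\}$ and $T_\lambda q=\sum_{z\in\Lambda_\lambda}w_z\hat q(z)e_z$. Define
$$V(\lambda)=\sum_{z\in\Lambda_\lambda}w_z^2,\qquad V_z=\sum_{y:\,\mu_y\ge\mu_z}w_y^2,\qquad \Gamma(\lambda)=\sup_{p,q\in\mathcal P}\operatorname{Var}_p(T_\lambda q).$$
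If $\Lambda_\lambda$ is infinite, then $V(\lambda)=\infty$ and we set $\Gamma(\lambda)=\infty$.

**Theorem 1 (the minimax rate).** Under (Sum) or (Beu), for every $a$ and $n$,
$$M_n\asymp R_n:=\inf_{\lambda>0}\Big\{\lambda^2+\frac{V(\lambda)}{n^2}+\frac{\Gamma(\lambda)}{n}\Big\}.$$
The rate is attained by the bilinear estimator of [12], truncated to a level set $\Lambda_\lambda$.

The next two theorems make the rate explicit. Put
$$G_n=\sup_z\min\Big\{\mu_z^2,\ \frac{V_z}{n^2}+\frac{c_z^2}{n}\Big\},\qquad G_n^*=\max_{1\le k\le n}\frac knG_k .$$

**Theorem 2 (the two-term formula).** The following hold for every $a$ and $n$.

(a) Under any one of (Sum), (Beu), (Log), we have $M_n^{\rm bd}\asymp G_n$.

(b) Under (Sum), $M_n\asymp G_n$. Under (Beu), $G_n\lesssim M_n\lesssim G_n^*$. Under (Log), $G_n\lesssim M_n\lesssim G_n^*\sqrt{\log(en)}$.

(c) Under (Sum) or (Beu), $M_n=O(1/n)$ if and only if $\sup_\lambda\lambda^2V(\lambda)<\infty$.

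In particular, $M_n\asymp G_n$ under (Beu) whenever $nG_n$ is nondecreasing up to a constant factor.

**Theorem 3 (closed form with the extra term).** Let $\mathbb G=\mathbb T^D$ and $b>0$. Suppose that $b_z\le Kb_y$ whenever $|y|\le2|z|$. Suppose also that $w_z\le Kw_y$ whenever $y,z$ lie in the same shell $I_j=\{2^j\le|z|<2^{j+1}\}$. Then
$$M_n\asymp\sup_z\min\Big\{\mu_z^2,\ \frac{V_z}{n^2}+\frac{c_z^2H_z}{n}\Big\},\qquad H_z=\Big(1+\sum_{0<|y|\le|z|}b_y^2\Big)^{1/2}.$$

**Theorem 4 (sharpness).** Let $\mathbb G=\mathbb T$ and $a\equiv1$, so that the target is $\int pq-1$.

(a) For every $\delta>0$ there is a nonincreasing $b$ satisfying (Beu) such that, along a subsequence, $M_n^{\rm bd}\asymp G_n\asymp n^{-1}$ but $M_n\ge n^{-1/2-\delta}$.

(b) For every $\alpha\in(0,1/2)$ there is a $b$ with $b_z\le\log^{-\alpha}(e+|z|)$ such that $\liminf_n M_n/G_n=0$.

We also prove that $M_n\lesssim\bar\mu\sqrt{G_n}$ for every bounded $b$, so the exponent $1/2$ in (a) is optimal. By (b), the threshold $1/2$ in (Log) is optimal. We do not treat the endpoint $\alpha=1/2$ for irregular $b$, or adaptation to unknown $b$.

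### Examples

On $\mathbb T^D$ let $\pi(z)=\prod_i(1+|z_i|)$. Take $0<s<t$, except that row 3 allows any $s,t>0$. Constants may depend on $s,t,D$.

| | $a_z$ | $b_z$ | $M_n\asymp$ |
|---|---|---|---|
| 1 | $\lvert z\rvert^{-s}$ | $\lvert z\rvert^{-t}$ | $n^{-1}+n^{-8(t-s)/(4t+D)}$ (the classical rate) |
| 2 | $\log^{-s}(e+\lvert z\rvert)$ | $\log^{-t}(e+\lvert z\rvert)$ | $(\log n)^{-4(t-s)}$ |
| 3 | $\log^{-s}(e+\lvert z\rvert)$ | $\lvert z\rvert^{-t}$ | $n^{-1}+n^{-8t/(4t+D)}\log^{4s}n$ |
| 4 | $\pi(z)^{-s}$ | $\pi(z)^{-t}$ | $n^{-1}+(n^{-2}\log^{D-1}n)^{4(t-s)/(4t+1)}$ |
| 5 | $e^{-s\lVert z\rVert_1}$ | $e^{-t\lVert z\rVert_1}$ | $n^{-1}+(n^{-2}\log^{D-1}n)^{1-s/t}$ |
| 6 ($D\ge5$) | $e^{-s\lVert z\rVert_2^2}$ | $e^{-t\lVert z\rVert_2^2}$ | $n^{-1}+(n^{-2}\log^{D/2-1}n)^{1-s/t}$ |
| 7 ($D=1$) | $e^{-sz^2}$ | $e^{-tz^2}$ | $\max_{k\ge1}e^{(4s-2t)k^2}\min\{e^{-2tk^2},n^{-1}\}$ |

To derive these, let $\zeta$ be the relevant radius: $|z|$, $\pi(z)$, $\|z\|_1$ or $\|z\|_2^2$. For large $\zeta$, the order of $V_z$ is:

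- $\zeta^{4s+D}$ in row 1, and $\zeta^D\log^{4s}\zeta$ in rows 2 and 3;
- $\zeta^{4s+1}\log^{D-1}\zeta$ in row 4;
- $\zeta^{D-1}e^{4s\zeta}$, $\zeta^{D/2-1}e^{4s\zeta}$ and $e^{4s\zeta}$ in rows 5, 6 and 7.

Row 6 uses the classical fact that, for $D\ge5$, the number of representations of $k$ as a sum of $D$ squares is $\asymp k^{D/2-1}$.

In rows 1–6, balance $\mu_z^2$ against $V_z/n^2$. The remaining quantity $\sup_z\min\{\mu_z^2,c_z^2/n\}$ is $\asymp1/n$ when $c$ is bounded. Otherwise it is attained, up to constants, where $b_z^2\asymp1/n$. There $\mu_z^2\asymp w_z^2/n^2\le V_z/n^2$, so it is dominated by the balanced term. Row 7 is immediate from the definition of $G_n$. Finally, rows 1–4 satisfy (Beu) with $G_n^*\asymp G_n$, and rows 5–7 satisfy (Sum), so Theorem 2(b) applies.

These results also correct three statements in [12].

1. In row 5 with $t=2s$ and $D\ge2$, the rate is not parametric.
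2. In row 7 with $s<t<2s$, the rate is not $n^{-2(1-s/t)}$ up to logarithms. Along $n=\lceil e^{2t(k+1/2)^2}\rceil$ it is smaller by a factor $e^{-\Omega(\sqrt{\log n})}$.
3. The parametric regime is not characterized by finiteness of $\sum_z b_z^4/a_z^8=2\int_0^\infty\lambda V(\lambda)\,d\lambda$. The exact condition is the weak-type one in Theorem 2(c).

### Norms and distances

For $n\ge2$, the same rates hold for estimating $\|p\|_a^2$ and $\|p-q\|_a^2$. Sample splitting gives the upper bounds, since halving $n$ increases each rate by at most a constant factor.

For the lower bounds, use
$$\langle p,q\rangle_a=2\big\|\tfrac{p+q}2\big\|_a^2-\tfrac12\|p\|_a^2-\tfrac12\|q\|_a^2 .$$
The classes are convex, and $n$ observations from $(p+q)/2$ can be simulated from the data. So the risk for the norm is at least one ninth of that for the inner product. Taking $q=1$ shows that the distance is at least as hard as the norm.

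## 3. Preliminaries and the upper bound

The functions $h_z=\operatorname{Re}e_z+\operatorname{Im}e_z$ form a real orthonormal basis, with $|h_z|\le\sqrt2$. Every even Fourier multiplier is diagonal in this basis.

Under (Beu), put $m_0=1$ and $m_z=K/b_z$ for $z\neq0$. Then $m$ is even, and for all $y,z$,
$$m_z\ge1,\qquad m_{y+z}\le m_ym_z,\qquad \|m\hat p\|_{\ell^2}\le2K\quad(p\in\mathcal P).\tag{1}$$

Let $L(\lambda)=\sup_{\Lambda_\lambda}c_z^2$, with $\sup\emptyset=0$. For finite $\Lambda_\lambda$,
$$\operatorname{Var}_p(T_\lambda q)\le\|p\|_\infty L(\lambda),\qquad \Gamma(\lambda)\ge \frac{L(\lambda)}{4K^2}.\tag{2}$$
The first bound follows from Parseval's identity. For the second, take $p=1$ and $q=1+b_zh_z/(2K)$.

Every finite subset of $\Lambda_\lambda$ has an element with smallest $\mu_z$. Hence $V(\lambda)=\sup_{\Lambda_\lambda}V_z$, and so
$$G_n\ge\min\{\lambda^2,V(\lambda)/n^2\}\quad\text{for all }\lambda>0.\tag{3}$$

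**Lemma 5.** Let $\ell_z\ge0$ and $A=\sup_z\min\{\mu_z^2,\ V_z/n^2+\ell_z/n\}$. Then
$$A\le\inf_{\lambda>0}\Big\{\lambda^2+\frac{V(\lambda)}{n^2}+\frac{\sup_{\Lambda_\lambda}\ell_z}{n}\Big\}\le3A .$$

*Proof.* For any $\lambda$ and $z$, either $\mu_z\le\lambda$ or $z\in\Lambda_\lambda$. This gives the first inequality. For $\lambda=\sqrt A$, every $z\in\Lambda_\lambda$ satisfies $V_z/n^2+\ell_z/n\le A$. This gives the second. ∎

**Lemma 6.** For every bounded $b$, we have $M_n\le2K^2R_n$ and $M_n^{\rm bd}\lesssim G_n$.

*Proof.* For finite $\Lambda_\lambda$, let $k=\sum_{\Lambda_\lambda}w_ze_z$ and $\hat S=n^{-2}\sum_{i,j}k(X_i-Y_j)$. By Cauchy–Schwarz, the bias is at most $\lambda$ in absolute value. The Hoeffding decomposition gives
$$\operatorname{Var}\hat S\le\frac{\operatorname{Var}_p(T_\lambda q)+\operatorname{Var}_q(T_\lambda p)}{n}+\frac{\mathbb E\,k(X_1-Y_1)^2}{n^2}.$$
The density of $X_1-Y_1$ is at most $\|p\|_2\|q\|_2\le2K^2$. So the last numerator is at most $2K^2V(\lambda)$, which proves the first claim. The second follows from (2) and Lemma 5. ∎

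All our lower bounds use the following standard second-moment argument.

**Lemma 7.** Let $(p_0,q_0)$ be a pair in the class, with data law $\mathbb P_0$. Let $\Pi$ be a prior on such pairs, with mixed data law $\mathbb P_\Pi\ll\mathbb P_0$. Suppose
$$\mathbb E_\Pi\langle p,q\rangle_a-\langle p_0,q_0\rangle_a\ge\Delta\ge0,\qquad \mathbb E_0(d\mathbb P_\Pi/d\mathbb P_0)^2\le A .$$
Then the minimax risk is at least $\Delta^2/(4A)$.

*Proof.* If $\hat S$ has maximal risk $\rho^2$, then Cauchy–Schwarz gives
$$\Delta\le\rho+\mathbb E_{\mathbb P_\Pi}\big(\hat S-\langle p_0,q_0\rangle_a\big)\le\rho+\sqrt A\,\rho\le2\sqrt A\,\rho .\qquad∎$$

## 4. The sine prior

**Proposition 8.** Under (Sum), (Beu) or (Log), for every $\lambda>0$,
$$M_n^{\rm bd}\gtrsim\min\{\lambda^2,V(\lambda)/n^2\}.$$

The natural prior is a random Fourier series $W$. When $b$ decays slowly, $1+W$ need not be nonnegative. Under (Beu) we replace $W$ by $\sin W$ and show that this preserves smoothness, signal size and indistinguishability.

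*Proof.* Fix a nonempty finite symmetric set $F\subset\Lambda_\lambda$. Put $V_F=\sum_Fw_z^2$ and $\Delta=\min\{\lambda,\sqrt{V_F}/n\}$. It suffices to prove $M_n^{\rm bd}\gtrsim\Delta^2$.

Let $\varepsilon\le1/(200K^2)$ be a small constant, and set $v_z=\varepsilon\Delta w_z\mathbf 1_F(z)/V_F$. Since $b_z^{-2}\le w_z/\lambda$ on $F$,
$$\sum w_zv_z=\sqrt{V_F}\,\|v\|_2=\varepsilon\Delta,\qquad \|v\|_2\le\frac\varepsilon n,\qquad \sum\frac{v_z}{b_z^2}\le\varepsilon,\qquad \sigma^2:=\sum v_z\le K^2\varepsilon.\tag{4}$$

Let $W=\sum_F\sqrt{v_z}\,\xi_zh_z$, with independent standard normal $\xi_z$. This field is stationary, with covariance function $C=\sum v_ze_z$. Define
$$(U,\kappa)=\begin{cases}(\sin W,\ e^{-\sigma^2/2})&\text{under (Beu)},\\ (W,\ 1)&\text{under (Sum) or (Log)}.\end{cases}$$
Put $f=\frac12(U-\int U)$ and $\mathcal E=\{\|U\|_b\le1,\ \|U\|_\infty\le1\}$. On $\mathcal E$, the function $1+f$ belongs to $\mathcal P$ and is at most 2. We apply Lemma 7 with $p_0=q_0=1$, and with the prior $p=q=1+f$ conditioned on $\mathcal E$.

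**Step 1: spectra.** For a stationary field $Z$, write $s^Z(z)=\mathbb E|\hat Z(z)|^2$. These are the Fourier coefficients of $x\mapsto\mathbb E Z(x)Z(0)$, and $s^W=v$. The Gaussian characteristic function gives
$$\mathbb E\sin W(x)\sin W(0)=e^{-\sigma^2}\sinh C(x),\qquad \mathbb E\,W(0)\sin W(x)=e^{-\sigma^2/2}C(x).$$
Hence, under (Beu),
$$s^U=\kappa^2\sum_{k=1,3,5,\dots}\frac{v^{*k}}{k!},\qquad s^{U-\kappa W}=\kappa^2\sum_{k=3,5,\dots}\frac{v^{*k}}{k!},\tag{5}$$
where $v^{*k}$ is the $k$-fold convolution. Young's inequality gives $\|v^{*k}\|_2\le\sigma^{2(k-1)}\|v\|_2$. Therefore
$$\|s^U\|_2\le\|v\|_2,\qquad \|s^{U-\kappa W}\|_2\le\sigma^4\|v\|_2.\tag{6}$$
These two bounds are trivial when $U=W$.

**Step 2: $\mathbb P(\mathcal E)\ge0.98$.** Under (Beu), (1) and (4) give
$$\sum_z m_z^2v^{*k}(z)\le\Big(\sum_z m_z^2v_z\Big)^k\le(K^2\varepsilon)^k .$$
By (5), $\mathbb E\|U\|_b^2\le K^{-2}\sinh(K^2\varepsilon)\le2\varepsilon$. When $U=W$, (4) gives $\mathbb E\|U\|_b^2\le\varepsilon$. In all cases $\mathbb P(\|U\|_b>1)\le0.01$.

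Under (Beu), the condition $\|U\|_\infty\le1$ is automatic. Under (Sum), $\mathbb E\|W\|_\infty\le K\,\mathbb E\|W\|_b\le K\sqrt\varepsilon$.

Under (Log) we use the Salem–Zygmund argument [5]. Let $W_j$ be the part of $W$ with $2^j\le\log(e+|z|)<2^{j+1}$. Its pointwise variance is at most $K^22^{-2\alpha j}\varepsilon$. By Bernstein's inequality for trigonometric polynomials, $\|W_j\|_\infty$ is at most twice the maximum of $|W_j|$ over a grid of $\exp(O_D(2^j))$ points. The Gaussian maximal inequality now gives
$$\mathbb E\|W\|_\infty\lesssim\sqrt\varepsilon\sum_{j\ge0}2^{j(1/2-\alpha)}\lesssim\sqrt\varepsilon .$$

In each case we can fix $\varepsilon$ so that $\mathbb P(\|U\|_\infty>1)\le0.01$.

**Step 3: the signal.** Let $\Sigma=\sum_Fw_z|\hat W(z)|^2=\sum_Fw_zv_z\xi_z^2$. Then $\mathbb E\Sigma=\varepsilon\Delta$ and $\mathbb E\Sigma^2\le3(\varepsilon\Delta)^2$. By Cauchy–Schwarz and Step 2, $\mathbb E\,\Sigma\mathbf 1_{\mathcal E}\ge\frac34\varepsilon\Delta$.

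By (4) and (6),
$$\mathbb E\sum_Fw_z|\hat U(z)-\kappa\hat W(z)|^2\le\sqrt{V_F}\,\sigma^4\|v\|_2\le10^{-4}\varepsilon\Delta .$$
Now use $|\hat U|^2\ge\frac12\kappa^2|\hat W|^2-|\hat U-\kappa\hat W|^2$ and $\kappa^2\ge0.99$. We obtain
$$\mathbb E\big[\langle 1+f,1+f\rangle_a\mid\mathcal E\big]\ge\tfrac14\big(0.495\cdot0.75-10^{-4}\big)\varepsilon\Delta\ge\frac{\varepsilon\Delta}{12}.$$

**Step 4: the likelihood ratio.** Let primes denote an independent copy. Put $u'=U'-\int U'$ and $\Psi=\int Uu'=4\int ff'$. The second moment of the likelihood ratio of the $2n$ observations is
$$\mathbb E\Big[\Big(1+\int ff'\Big)^{2n}\ \Big|\ \mathcal E\cap\mathcal E'\Big]\le0.98^{-2}\,\mathbb E e^{n\Psi/2}.$$
We show that $\mathbb Ee^{n\Psi/2}\le2$.

If $U=W$, then $\Psi=\sum v_z\xi_z\xi_z'$. The expectation equals $\prod_z(1-n^2v_z^2/4)^{-1/2}$, which is at most 2 by (4).

Now let $U=\sin W$. We use two standard facts about functions $\phi$ of a standard Gaussian vector [8].

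- For smooth Lipschitz $\phi$, the Maurey–Pisier inequality states that $\mathbb Ee^{\phi-\mathbb E\phi}\le\mathbb Ee^{\pi^2|\nabla\phi|^2/8}$.
- For $\ell$-Lipschitz $\phi$, Gaussian concentration gives $\mathbb P(\phi>\mathbb E\phi+x)\le e^{-x^2/(2\ell^2)}$.

Given $\xi'$, the function $\Psi$ is odd in $\xi$ and so has mean zero. The first fact gives $\mathbb Ee^{n\Psi/2}\le\mathbb Ee^{\theta\mathcal N^2}$, where
$$\theta=\frac{\pi^2n^2}{32},\qquad \mathcal N^2=|\nabla_\xi\Psi|^2=\sum_zv_z\big|\widehat{u'\cos W}(z)\big|^2 .$$

The fields $u'$ and $\cos W$ are independent and stationary, so $s^{u'\cos W}=s^{u'}*s^{\cos W}$. Also $\|s^{\cos W}\|_1=\mathbb E\cos^2W(0)\le1$. By (6),
$$\mathbb E\mathcal N^2\le\|v\|_2\,\|s^{u'}\|_2\le\|v\|_2^2 .$$

Next compare two values $(\xi,\xi')$ and $(\tilde\xi,\tilde\xi')$. Since $|u'|\le2$,
$$|\mathcal N-\tilde{\mathcal N}|\le\|v\|_\infty^{1/2}\big(2\|W-\tilde W\|_2+\|W'-\tilde W'\|_2\big)\le\|v\|_\infty\big(2|\xi-\tilde\xi|+|\xi'-\tilde\xi'|\big).$$
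So $\mathcal N$ is $\sqrt5\|v\|_2$-Lipschitz. By the second fact, $(\mathcal N-\mathbb E\mathcal N)_+^2$ is stochastically dominated by an exponential variable of mean $10\|v\|_2^2$.

We have $\mathcal N^2\le2\|v\|_2^2+2(\mathcal N-\mathbb E\mathcal N)_+^2$ and $\theta\|v\|_2^2\le\varepsilon^2/3$. Hence
$$\mathbb Ee^{\theta\mathcal N^2}\le\frac{e^{2\varepsilon^2/3}}{1-20\varepsilon^2/3}\le2 .$$

Lemma 7 now applies with separation $\varepsilon\Delta/12$ and $A=3$. ∎

## 5. Proofs of Theorems 1 and 2

### Theorem 2(a), and the case (Sum)

Fix $z$ with $\mu_z>0$. Letting $\lambda\uparrow\mu_z$ in Proposition 8 gives $M_n^{\rm bd}\gtrsim\min\{\mu_z^2,V_z/n^2\}$.

Next fix $q=1+b_zh_z/(2K)$. Compare $p_0=1$ with $p_1=1+\eta h_z$, where $\eta=\min\{b_z,n^{-1/2}\}/(2K)$. The separation is $\min\{\mu_z,c_z/\sqrt n\}/(4K^2)$, and the second moment of the likelihood ratio is $(1+\eta^2)^n\le e$. Lemma 7 gives $M_n^{\rm bd}\gtrsim\min\{\mu_z^2,c_z^2/n\}$.

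Together these show $M_n\ge M_n^{\rm bd}\gtrsim G_n$. With Lemma 6, this proves Theorem 2(a) and all the lower bounds in Theorem 2(b).

Under (Sum), every $p\in\mathcal P$ has $\|p\|_\infty\le2K$. Then (2) and Lemma 5 give $R_n\lesssim G_n$. Hence $M_n\asymp R_n\asymp G_n$.

### Theorem 1 under (Beu)

By Lemma 6, only the lower bound remains. Put $\lambda^2=R_n/2$. By the definition of $R_n$,
$$V(\lambda)/n^2+\Gamma(\lambda)/n\ge\lambda^2 .$$
Write $V=V(\lambda)$. If $\sqrt V\ge n\lambda/(16K)$, Proposition 8 gives $M_n\gtrsim\lambda^2$.

Otherwise $\Lambda_\lambda$ is finite and $\Gamma(\lambda)>n\lambda^2/2$. Choose $p,q\in\mathcal P$ with
$$\gamma:=\operatorname{Var}_p(T_\lambda q)\ge n\lambda^2/2\ge8K\lambda\sqrt V.\tag{7}$$
We perturb $p$ in the usual least favourable direction of semiparametric theory. Inequality (7) will keep the perturbation inside $\mathcal P$.

Let $g=T_\lambda q-\int p\,T_\lambda q$. Cauchy–Schwarz gives $\|m\,\widehat{T_\lambda q}\|_{\ell^1}\le K\sqrt V$, and hence
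$$\|g\|_\infty\le\|m\hat g\|_{\ell^1}\le2K\sqrt V .$$
By (1) and Young's inequality,
$$\|pg\|_b\le K^{-1}\|m\hat p\|_{\ell^2}\|m\hat g\|_{\ell^1}\le4K\sqrt V .$$

Set $d=\lambda pg/\gamma$. Then $\int d=0$, and (7) gives $|d|\le p/4$ and $\|d\|_b\le1/2$. So $p_0=(1+p)/2$ and $p_1=p_0+d$ both lie in $\mathcal P$. Moreover,
$$\int\frac{d^2}{p_0}\le\frac{2\lambda^2}{\gamma}\le\frac4n,\qquad \langle d,q\rangle_a\ge\int d\,T_\lambda q-\lambda\|d\|_b\|q\|_b\ge\lambda-\frac\lambda2 .$$
Apply Lemma 7 to $(p_0,q)$ and $(p_1,q)$, with $A=e^4$. It gives $M_n\gtrsim\lambda^2$. ∎

### The upper bounds in Theorem 2(b)

Take $\lambda^2=2G_n$ and put $\Theta=\sup_{\lambda'\ge\lambda}\lambda'\sqrt{V(\lambda')}$. By (3), $V(\lambda)\le n^2G_n$. Lemma 6 therefore gives
$$M_n\lesssim G_n+\Gamma(\lambda)/n.\tag{8}$$

We claim that
$$\Theta\le2K^2nG_n^*.\tag{9}$$
Let $\lambda'\ge\lambda$ with $V(\lambda')>0$, and put $\nu=\sqrt{V(\lambda')}/\lambda'$. Then $\nu\le n$. Also $\nu\ge K^{-2}$, because $w_z\ge\mu_z/K^2$. So $k=\lceil\nu\rceil$ satisfies $k\le n$ and $k\le2K^2\nu$. By (3),
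$$kG_k\ge \frac{V(\lambda')}{k}\ge\frac{\lambda'\sqrt{V(\lambda')}}{2K^2},$$
which proves (9).

**Under (Beu).** Fix $p,q\in\mathcal P$. Partition $\Lambda_\lambda$ into the symmetric cells
$$E_{kl}=\{z:\ 2^k\lambda<\mu_z\le2^{k+1}\lambda,\ \ 2^l\le m_z<2^{l+1}\},\qquad k,l\ge0 .$$
Let $g_{kl}$ be the part of $T_\lambda q$ with frequencies in $E_{kl}$. Let $x_{kl}$ be the $b$-norm of the corresponding part of $q$, so that $\sum x_{kl}^2\le1$.

On $E_{kl}$ we have $c_z=\mu_zm_z/K\le2^{k+l+2}\lambda/K$ and $b_z\le K2^{-l}$. Hence
$$\|g_{kl}\|_2\le\frac{2^{k+l+2}\lambda}{K}x_{kl},\qquad \|g_{kl}\|_\infty\le K2^{-l}\sqrt{V(2^k\lambda)}\,x_{kl}\le\frac{K\Theta}{2^{k+l}\lambda}x_{kl}.$$
Using the sup norm for the factor with the larger $k+l$, we get
$$\|g_{kl}g_{k'l'}\|_2\le4\Theta\,2^{-|k+l-k'-l'|}x_{kl}x_{k'l'} .$$

By (1), $m_{y+z}\ge\max\{m_y/m_z,\ m_z/m_y\}$. So $m\ge2^{|l-l'|-1}$ on the spectrum of this product. Cauchy–Schwarz and (1) give
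$$\Big|\int p\,g_{kl}g_{k'l'}\Big|\le16K\Theta\,2^{-|l-l'|-|k+l-k'-l'|}x_{kl}x_{k'l'} .$$
The symmetric matrix with entries $2^{-|l-l'|-|k+l-k'-l'|}$ has row sums at most 9. By Schur's test, $\Gamma(\lambda)\le144K\Theta$. Now (8) and (9) give $M_n\lesssim G_n^*$.

**For any bounded $b$, in particular under (Log).** The Hausdorff–Young and Hölder inequalities give
$$\Gamma(\lambda)\le2K\sup_q\|T_\lambda q\|_4^2\le2K\Big(\sum_{\Lambda_\lambda}c_z^4\Big)^{1/2}=2K\Big(\sum_{\Lambda_\lambda}w_z^2\mu_z^2\Big)^{1/2}.$$
Each range $2^k\lambda<\mu_z\le2^{k+1}\lambda$ contributes at most $4\Theta^2$ to the last sum. Since $c_z\ge\mu_z/K$, we have $G_n\ge\bar\mu^2/(K^2n)$, so only $O(\log(en))$ ranges are nonempty. Thus $M_n\lesssim G_n^*\sqrt{\log(en)}$.

The same sum is also at most $\bar\mu^2n^2G_n$. Since $G_n\le\bar\mu^2$, (8) gives $M_n\lesssim\bar\mu\sqrt{G_n}$. ∎

### Theorem 2(c)

By part (b), $M_n=O(1/n)$ if and only if $G_n=O(1/n)$. If $G_n=O(1/n)$, letting $n\to\infty$ in (9) shows that $\lambda^2V(\lambda)$ is bounded.

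Conversely, suppose $\lambda^2V(\lambda)\le C^2$ for all $\lambda$. Then $c_z^2=\mu_zw_z\le\mu_z\sqrt{V_z}\le C$ whenever $\mu_z>0$. Also $\min\{\mu_z^2,V_z/n^2\}\le\mu_z\sqrt{V_z}/n$. Hence $G_n\le2C/n$. ∎

## 6. Proof of Theorem 3

If $|y|\le|z|$, then $b_yb_z\le K^2b_{y+z}$. So (Beu) holds with $K^2$ in place of $K$. Put $L^*(\lambda)=\sup_{\Lambda_\lambda}c_z^2H_z$. By Theorem 1, Lemma 5 and the monotonicity of $V$, it suffices to prove, for finite $\Lambda_\lambda$, that
$$L^*(K^3\lambda)\lesssim\Gamma(\lambda)\lesssim L^*(\lambda).\tag{10}$$

Let $N_j=2^{jD}$, $\beta_j=\max_{I_j}b$ and $B_j^2=1+\sum_{i\le j}N_i\beta_i^2$. The hypotheses give $\beta_j\le K\beta_i$ for $i\le j$. They also give $H_z\asymp B_j\asymp B_{j+1}$ for $z\in I_j$.

**Upper bound.** Write $T_\lambda q=\sum_j g_j$ according to the shells. Then $\|g_j\|_2\lesssim x_j\sqrt{L^*/B_j}$, where $L^*=L^*(\lambda)$ and $\sum x_j^2\le1$.

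If $0\le j-i\le1$, the product $g_ig_j$ has spectrum in $|u|<2^{j+2}$. Hence
$$\Big|\int pg_ig_j\Big|\le\|g_ig_j\|_1\sum_{|u|<2^{j+2}}|\hat p(u)|\lesssim B_j\|g_i\|_2\|g_j\|_2\lesssim L^*x_ix_j .$$

If $j-i\ge2$, the spectrum lies in $|u|\ge2^{j-1}$, where $b_u\lesssim\beta_j$. Hence
$$\Big|\int pg_ig_j\Big|\lesssim\beta_j\|g_i\|_\infty\|g_j\|_2\lesssim\frac{\beta_j\sqrt{N_i}}{\sqrt{B_iB_j}}L^*x_ix_j\lesssim\Big(\frac{N_i}{N_j}\Big)^{1/4}L^*x_ix_j .$$
The last step uses $B_i\gtrsim\beta_j\sqrt{N_i}$ and $B_j\ge\beta_j\sqrt{N_j}$. Summing over $i,j$ gives $\Gamma(\lambda)\lesssim L^*$.

**Lower bound.** Let $z\in I_j$ with $\mu_z>K^3\lambda$. Then $I_j\subset\Lambda_\lambda$. We must show that $\Gamma(\lambda)\gtrsim c_z^2B_j$. For $j<4$ this follows from (2), so let $j\ge4$.

Let $\Phi_i$ be the Fejér density with $\hat\Phi_i(y)=\prod_k(1-2^{-i-1}|y_k|)_+$. For $i\le k$ we have $0\le\langle\Phi_i,\Phi_k\rangle_b\lesssim N_i/\beta_i^2$. For a finitely supported sequence $x\ge0$ with $\sum x_i^2\le1$, define
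$$p_x=1+\eta\sum_ix_i\beta_iN_i^{-1/2}(\Phi_i-1).$$
Then
$$\|p_x\|_b^2\lesssim\eta^2\sum_{i,k}x_ix_k2^{-D|i-k|/2}\lesssim\eta^2,\qquad \sum_ix_i\beta_iN_i^{-1/2}\lesssim1 .$$
So $p_x\in\mathcal P$ for a small constant $\eta>0$. All its Fourier coefficients are nonnegative.

Let $q=p_x$ with $x_i=\mathbf 1\{i=j\}$, and let $g=T_\lambda q$. Then $\hat g\ge0$, and $\hat g(y)\gtrsim c_zN_j^{-1/2}$ for $2^j\le|y|\le\frac32\,2^j$.

Let $p=p_x$ with $x_i=\mathbf 1\{i\le j-4\}\,\beta_i\sqrt{N_i}/B_j$. Its spectrum lies in $|u|<2^{j-3}$. Since $\sum_{u\ne0}\hat\Phi_i(u)\ge N_i$,
$$\sum_u\hat p(u)\gtrsim B_{j-4}^2/B_j\gtrsim B_j .$$

All terms of $\int pg^2=\sum_{u,y}\hat p(u)\hat g(y)\hat g(-y-u)$ are nonnegative. Keep only those with $\frac98\,2^j\le|y|\le\frac{11}8\,2^j$. There are $\gtrsim N_j$ such $y$, so $\int pg^2\gtrsim c_z^2B_j$.

Finally, $(\int pg)^2\le2K^2L(\lambda)\lesssim\Gamma(\lambda)$ by (2). Therefore
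$$c_z^2B_j\lesssim\operatorname{Var}_p(g)+\Big(\int pg\Big)^2\lesssim\Gamma(\lambda).$$
This proves (10). ∎

## 7. Proof of Theorem 4

### Part (a)

Fix an integer $T\ge1$, and start from $n_0=\beta_1=1$. Given $n_{k-1}$ and $\beta_k$, choose an integer $r_k\ge\max\{2n_{k-1},e^{1/\beta_k}\}$. Put $N_k=r_k^T$, $n_k=r_k^{T+1}$ and $\beta_{k+1}=\beta_k/N_k$. Define
$$b_z=\begin{cases}\beta_k,& n_{k-1}\le|z|\le N_k,\\ \beta_k(N_k/|z|)^T,& N_k\le|z|\le n_k.\end{cases}$$
This $b$ is nonincreasing and satisfies the hypotheses of Theorem 3 with $K=2^T$.

If $|z|\ge n_k$, then $\mu_z^2\le\beta_{k+1}^4\le1/n_k$. If $|z|<n_k$, then $V_z\le2n_k$ and $c_z\le1$. So $G_{n_k}\le3/n_k$, while $z=1$ gives $G_{n_k}\ge1/n_k$. By Theorem 2(a), $M^{\rm bd}_{n_k}\asymp1/n_k$.

On the other hand, apply Theorem 3 at $z=N_k$ and use $\beta_k\ge1/\log r_k$. This gives
$$M_{n_k}\gtrsim\min\Big\{\beta_k^4,\ \frac{\beta_k^3\sqrt{N_k}}{n_k}\Big\}=n_k^{-1+T/(2T+2)-o(1)} .$$
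Take $T$ large. ∎

### Part (b)

We support $b$ on blocks of frequencies that have no short additive relations. On such blocks, nonnegativity forces the Fourier coefficients to be nearly sparse. The argument is a variant of the Riesz product method for Sidon sets [9].

**Construction.** Given $r\ge2$, put $k=r^6$. Choose positive integers $z_1,\dots,z_k$ such that $\sum\epsilon_jz_j\ne0$ for all integer vectors with $0<\sum|\epsilon_j|\le2r+1$. Choosing them greedily excludes at most $(2r+1)(2k+1)^{2r}$ values at each step. So we may take $\log z_j\lesssim r\log r$.

Do this for a rapidly increasing sequence $r=r_\ell$, and let $F_\ell=\{\pm A_\ell z_j\}$. Here $A_1=1$ and $A_\ell=1+2r_{\ell-1}\max F_{\ell-1}$. Put $b=\beta_\ell:=\log^{-\alpha}(e+\max F_\ell)$ on $F_\ell$, and $b=0$ outside the blocks.

Since $2\alpha<1$, we can choose the $r_\ell$ successively so large that
$$r_\ell\beta_\ell^2\to\infty,\qquad \beta_{\ell+1}/\beta_\ell\to0,\qquad r_\ell\ge\Big(\sum_{i<\ell}|F_i|\Big)^2.\tag{11}$$

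**Sparsity.** Fix $p\in\mathcal P$ and a block $F=F_\ell$, and drop the index $\ell$. Let $f_1,\dots,f_{r'}$, with $r'\le r$, be nonzero parts of $p$ on disjoint symmetric subsets of $F$. Put
$$u_i=\frac{f_i}{\|f_i\|_2},\qquad \psi=\prod_i\tfrac12(1-u_i)^2\ge0 .$$
The spectrum of $\psi$ consists of multiples of $A$ of modulus at most $2r\max F$, so it meets no other block. Thus $\int p\psi$ is the integral of a polynomial of degree at most $2r+1$ in the characters $e_{\pm Az_j}$.

By the choice of the $z_j$, this integral is the same as if the $e_{Az_j}$ were independent uniform phases. In that model the $u_i$ are independent, with $\mathbb Eu_i=\mathbb Eu_i^3=0$ and $\mathbb Eu_i^2=1$. Hence
$$0\le\int p\psi=1-\sum_i\|f_i\|_2.\tag{12}$$

Put $y_j=\sqrt2\,|\hat p(Az_j)|$. By (12), fewer than $r$ of the $y_j$ exceed $1/r$. The others satisfy $\sum y_j^2\le2/r$. Otherwise we could greedily form $r$ disjoint groups of them, each with sum of squares in $(r^{-2},2r^{-2}]$, contradicting (12).

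So any two vectors $\theta,\theta'$ in $\mathcal C=\{(\hat p(z))_{z\in F}:p\in\mathcal P\}$ satisfy
$$\|\theta-\theta'\|_2^2\le4r\|\theta-\theta'\|_\infty^2+8/r.\tag{13}$$

**Estimation.** Take $n=r^3$. For each sample, choose $\tilde\theta\in\mathcal C$ that minimizes, to within $1/n$, the sup-distance to the empirical coefficients on $F$. Hoeffding's inequality gives $\mathbb E\|\tilde\theta-\theta\|_\infty^2\lesssim(\log r)/n$. By (13), $\mathbb E\|\tilde\theta-\theta\|_2^2\lesssim1/r$.

Every vector in $\mathcal C$ has Euclidean norm at most $\beta_\ell$. So the plug-in estimate of the contribution of $F_\ell$ has risk $O(\beta_\ell^2/r_\ell)$.

On the earlier blocks, plug in the empirical coefficients. By (11) this has risk $O(r_\ell/n)=O(r_\ell^{-2})$. Ignore the later blocks, which contribute at most $\beta_{\ell+1}^2$ in absolute value. Altogether, (11) gives
$$M_n\lesssim\beta_\ell^2/r_\ell+r_\ell^{-2}+\beta_{\ell+1}^4=o(\beta_\ell^4).$$
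But any $z\in F_\ell$ shows that $G_n\ge\min\{\beta_\ell^4,\ 2k/n^2\}=\beta_\ell^4$. ∎
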